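\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\F{\mathcal{F}}
\def\K{\mathcal{K}}
\def\N{\mathcal{N}}
\def\I{\mathrm{i}}
\def\1{\mathbf{1}}
\def\fmin{f_{\min}}
\def\fmax{f_{\max}}

\begin{document}

\title[The cumulated Lomb-Scargle frequency estimator]{The cumulated Lomb-Scargle frequency estimator: sharp number of harmonics and an efficient correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Frequency estimation; Renewal sampling; Cumulated periodogram; Martingale quadratic forms; Semiparametric efficiency.}

\begin{abstract}
The frequency of a periodic signal of unknown shape, recorded with noise at $n$ renewal times, can be estimated by maximizing a periodogram cumulated over $K_n$ harmonics. We prove the central limit theorem for this estimator when the signal has one square integrable derivative, the noise has a finite variance, and the gaps have a finite mean and satisfy Cram\'er's condition. Among sequences $K_n\to\infty$ with $K_n=o(\sqrt n)$, it holds if and only if $K_n=o(n^{1/3})$. Past this threshold the limit is Gaussian with a larger variance, until it becomes non-Gaussian at the order $n^{2/5}$. An explicit correction estimates the fundamental frequency with the optimal variance.
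\end{abstract}
\maketitle

\section{Introduction}

Light curves of variable stars, like many biological records, are periodic signals seen through noise at instants that the observer does not control. A standard model is
\[
Y_j=s_\star(X_j)+\varepsilon_j,\qquad j=1,\dots,n,
\]
where the periodic function $s_\star$ is unknown and its frequency is the quantity of interest. Put $e(x)=\exp(2\pi\I x)$ and
\[
\hat c_k(f)=\frac1n\sum_{j=1}^nY_j\,e(-kfX_j),\qquad
\Lambda_n(f)=\sum_{k=1}^{K_n}|\hat c_k(f)|^2 .
\]
Following the method of Quinn and Thomson \cite{QT} for regular sampling, L\'evy-Leduc, Moulines and Roueff \cite{LMR} proposed to maximize $\Lambda_n$, the cumulated Lomb-Scargle periodogram. Their main result \cite[Theorem 2]{LMR} is a central limit theorem at rate $n^{-3/2}$ under renewal sampling. It requires Gaussian noise, gaps with four moments and an absolutely continuous component, Fourier coefficients with $\sum|k|^3|c_k|<\infty$, and $K_n=o(n^\epsilon)$ for every $\epsilon>0$.

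The variance in that theorem exceeds the information bound, as does that of the ordinary periodogram estimator \cite{HL}. The kernel least-squares estimator of Hall, Reimann and Rice \cite{HRR} attains the bound, given a small interval around the true frequency. With continuous or regular observations, cumulated periodograms are efficient \cite{Go,GL}. For Gaussian white noise, Serra \cite{Se} recently obtained a Bernstein-von Mises theorem when the Sobolev smoothness exceeds $3/2$.

The most precise result we know on the number $K$ of harmonics is due to Castillo \cite{Ca}; see \cite{DGT} for the related shift problem. It concerns Gaussian white noise on an interval of length $T$, signals with two square integrable derivatives, and $K=O(T^{1/5})$. There the relative second-order risk contains a term proportional to $K^3/T$. This points to the exponent $1/3$, although the term is negligible in that range.

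We show that $n^{1/3}$ is the exact threshold for the theorem of \cite{LMR}, and we find the limit laws up to and including a second threshold, $n^{2/5}$. The smoothness and moment conditions are reduced to those needed to write down the limiting variance. We also remove the excess variance by a correction that solves no linear system.

Section~\ref{sec:main} states the results and outlines their proofs. Section~\ref{sec:ex} contains two examples. Complete proofs are in Section~\ref{sec:proofs}.

\section{Main results}\label{sec:main}

Let $\hat f_n$ be any measurable maximizer of $\Lambda_n$ on $[\fmin,\fmax]\subset(0,\infty)$. We use the following assumptions.
\begin{enumerate}[({A}1)]
\item $s_\star$ is real, non-constant and periodic, with fundamental frequency $f_\star$. It is absolutely continuous and $\dot s_\star$ is square integrable over a period.
\item $X_j=V_1+\dots+V_j$, where the $V_j\ge0$ are i.i.d.\ with finite mean $\mu$. The function $\Phi(t)=\E\exp(\I tV_1)$ satisfies $\sup_{|t|\ge\epsilon}|\Phi(t)|<1$ for every $\epsilon>0$.
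\item The $\varepsilon_j$ are i.i.d., centered, with variance $\sigma^2\in(0,\infty)$, and independent of $(V_j)$.
\item Exactly one of the frequencies $f_\star,f_\star/2,\dots$ lies in $[\fmin,\fmax]$. It is denoted by $f_0=f_\star/\ell$ and is not an endpoint.
\end{enumerate}
Assumption (A2) is (H2) of \cite{LMR}. The endpoint condition is tacit there; a centered normal limit is impossible without it.

Let $S(x)=s_\star(x/f_0)$. For a $1$-periodic function $g$, write $c_k(g)=\int_0^1g(x)e(-kx)\,dx$. Put $c_k=c_k(S)$ and $S_K(x)=\sum_{|k|\le K}c_ke(kx)$.

\begin{theo}\label{th:cons}
Assume (A2)--(A4), and let $s_\star$ be continuous, periodic and non-constant with $\sum|c_k|<\infty$. If $K_n\to\infty$ and $K_n\log n=o(n)$, then $n(\hat f_n-f_0)\to0$ in probability.
\end{theo}

\begin{proof}[Proof (outline)]
A maximizer has to capture all the energy of each non-zero harmonic of $S$. Finitely many of these harmonics determine the frequency. See Section~\ref{sec:cons}.
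\end{proof}

For $m\ne0$ let $\phi_m=\Phi(2\pi mf_0)$ and $w_m=(1-|\phi_m|^2)/|1-\phi_m|^2$, and put $w_0=0$. Define
\begin{gather*}
a=\int_0^1\dot S^2,\qquad \gamma^2=\sum_m w_m|c_m(S\dot S)|^2,\qquad
\Gamma_{kl}=\sigma^2\1_{k=l}+\sum_m w_mc_{k+m}\bar c_{l+m},\\
\beta^2=\lim_{K\to\infty}\frac1K\sum_{k=1}^K\sum_{l\in\Z}|\Gamma_{kl}|^2,\qquad
\Sigma_0=\frac{12(\sigma^2a+\gamma^2)}{\mu^2a^2},\qquad
\Sigma_1=\frac{32\pi^2\beta^2}{\mu^2a^2}.
\end{gather*}
By Lemma~\ref{lem:beta}, the limit exists and $\beta\ge\sigma^2$; if $V_1$ has no atom, then $\beta^2=\int_0^1(\sigma^2+S^2)^2$. The number $\Sigma_0$ is the asymptotic variance of $n^{3/2}(\hat f_n-f_0)$ found in \cite{LMR}. Let $Z$ be the centered stationary Gaussian process with smooth paths and covariance
\[
\rho(v)=\int_0^1\Big(\frac{\sin\pi vx}{\pi vx}\Big)^2dx .
\]

\begin{theo}\label{th:main}
Assume (A1)--(A4), $K_n\to\infty$ and $K_n=o(\sqrt n)$.
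\begin{enumerate}[(i)]
\item If $K_n=o(n^{2/5})$, then
\[
\frac{n^{3/2}(\hat f_n-f_0)}{\sqrt{\Sigma_0+\Sigma_1K_n^3/n}}\Rightarrow\N(0,1).
\]
If $K_n=o(n^{1/3})$, then moreover
\begin{equation}\label{eq:lin}
n^{3/2}(\hat f_n-f_0)=\frac{12}{\mu a\,n^{3/2}}\sum_{j=1}^n\Big(j-\frac n2\Big)\dot S_{K_n}(f_0X_j)\,Y_j+o_p(1).
\end{equation}
\item If $K_n^{5/2}/n\to\kappa\in(0,\infty)$, then
\[
\mu nK_n(\hat f_n-f_0)\Rightarrow\operatorname*{argmax}_{v\in\R}\Big\{\kappa\beta Z(v)-\frac{a v^2}{24}\Big\}.
\]
The limit is not Gaussian and has no atom at $0$.
\item If $K_n^{5/2}/n\to\infty$, then $nK_n|\hat f_n-f_0|\to\infty$ in probability.
\end{enumerate}
\end{theo}

\begin{proof}[Proof (outline)]
In the variable $u=n\mu(f-f_0)$, the criterion is close to a constant plus
\[
-\frac{au^2}{24}+\frac{u\,\xi}{\sqrt n}+\frac{\sqrt{K_n}}n\,\beta Z(K_nu),
\]
where $\xi$ is Gaussian and independent of $Z$ (Propositions~\ref{prop:exp} and~\ref{prop:clt}). The last term has slope of order $K_n^{3/2}/n$ and curvature of order $K_n^{5/2}/n$. Comparing these with $n^{-1/2}$ and $1$ gives the two thresholds. See Section~\ref{sec:pfmain}.
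\end{proof}

\begin{coro}\label{cor}
Under the assumptions of Theorem~\ref{th:main}, $n^{3/2}(\hat f_n-f_0)\Rightarrow\N(0,\Sigma_0)$ if and only if $K_n=o(n^{1/3})$. This sequence is tight if and only if $K_n=O(n^{1/3})$.
\end{coro}

\begin{proof}
Pass to subsequences along which $K_n^3/n$ and $K_n^{5/2}/n$ converge in $[0,\infty]$. If $K_n^3/n\to\lambda<\infty$, the limit is $\N(0,\Sigma_0+\lambda\Sigma_1)$, and $\Sigma_1>0$. Otherwise, since $\sqrt n/K_n\to\infty$, each of (i)--(iii) gives $n^{3/2}|\hat f_n-f_0|\to\infty$ in probability.
\end{proof}

\begin{remark}\label{rem:lin}
The truncation in \eqref{eq:lin} is needed because $\dot S$ may be undefined at the sampling times. If $\sum|kc_k|<\infty$, then $\dot S_{K_n}$ can be replaced by $\dot S$ (Section~\ref{sec:pfmain}). Thus Theorem~\ref{th:main} contains both conclusions of \cite[Theorem 2]{LMR}.
\end{remark}

\begin{remark}
The range $K_n=o(\sqrt n)$ includes every sequence allowed by the consistency theorem of \cite{LMR}. We do not identify the limit law in case (iii), and we do not decide what happens to the central limit theorem for larger $K_n$. Proposition~\ref{prop:ex} shows that the tightness criterion of Corollary~\ref{cor} is false if $K_n$ is left unrestricted.
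\end{remark}

We turn to efficiency. For Gaussian noise, the information bound for $f_\star$ is $I_\star^{-1}$ \cite{HRR,LMR}, where
\[
I_\star=\frac{\mu^2}{12\sigma^2f_\star}\int_0^{1/f_\star}\dot s_\star^2=\frac{\mu^2a}{12\sigma^2\ell^2}.
\]
As observed in \cite{LMR}, the loss $\gamma^2$ arises because \eqref{eq:lin} contains $Y_j$ rather than $\varepsilon_j$. We estimate the difference and subtract it, in the manner of a one-step estimator. Choose integers $J_n\to\infty$ with $J_n=o(n^{1/6})$, and set
\[
\hat S(x)=\sum_{|k|\le J_n}\hat c_k(\hat f_n)e(kx),\qquad
\hat a=\int_0^1(\hat S')^2,\qquad
\hat\ell=\gcd\{1\le k\le J_n:|\hat c_k(\hat f_n)|>n^{-1/4}\},
\]
\[
\tilde f_n=\hat\ell\,\Big\{\hat f_n-\frac{12}{\hat a\,n^2X_n}\sum_{j=1}^n\Big(j-\frac n2\Big)(\hat S\hat S')(\hat f_nX_j)\Big\}.
\]
Put $\tilde f_n=\hat f_n$ when this is undefined. Let $s_{\star,K}$ be the Fourier sum of order $K$ of $s_\star$ for its fundamental period.

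\begin{theo}\label{th:eff}
Assume (A1)--(A3). Suppose that $[\fmin,\fmax]$ contains at least one of $f_\star,f_\star/2,\dots$, and that none of these is an endpoint. If $K_n\to\infty$ and $K_n=o(n^{1/3})$, then
\begin{equation}\label{eq:eff}
n^{3/2}(\tilde f_n-f_\star)=\frac{\mu}{n^{3/2}\sigma^2f_\star I_\star}\sum_{j=1}^n\Big(j-\frac n2\Big)\dot s_{\star,K_n}(X_j)\,\varepsilon_j+o_p(1)\Rightarrow\N(0,I_\star^{-1}).
\end{equation}
\end{theo}

The proof is in Section~\ref{sec:pfeff}. The search interval may contain several submultiples of $f_\star$, and need not contain $f_\star$ itself. Once $\hat f_n$ is known, computing $\tilde f_n$ takes $O(nJ_n)$ operations.

\section{Examples}\label{sec:ex}

Take $f_0=f_\star$, $S(x)=A\cos2\pi x$ and exponential gaps. Then $w_m=1$ for $m\neq0$, and
\[
a=2\pi^2A^2,\qquad \gamma^2=\pi^2A^4/2,\qquad \beta^2=\sigma^4+\sigma^2A^2+3A^4/8 .
\]
The ratio of the variance in Theorem~\ref{th:main}(i) to the information bound is
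\[
1+\frac{A^2}{4\sigma^2}+\frac43\Big(\frac{\sigma^2}{A^2}+1+\frac{3A^2}{8\sigma^2}\Big)\frac{K_n^3}n .
\]
For $\tilde f_n$ the ratio is $1$. The last term can matter at ordinary sample sizes: $K_n^3/n$ exceeds $1$ when $n=300$ and $K_n=8$. This agrees qualitatively with \cite[Table 1]{LMR}, where, for another shape, the standard deviation of $\hat f_n$ is larger at $K_n=8$ than at $K_n=4$ in all four settings.

The second example shows that very large $K_n$ can act in the opposite direction.

\begin{prop}\label{prop:ex}
Let $s_\star(t)=\cos2\pi t$, $[\fmin,\fmax]=[3/4,5/4]$, and let the noise be standard Gaussian. Let $V_1$ equal $1$ with probability $1/2$ and be uniform on $[0,1]$ otherwise. There is a sequence $K_n\ge n$ for which $\hat f_n-1=o_p(n^{-3/2})$.
\end{prop}

\section{Detailed proofs}\label{sec:proofs}

All statements are equivariant under a change of time unit. We therefore take $f_0=1$, so that $s_\star=S$ and $f_\star=\ell$. Write $K=K_n$, $\K=\{\pm1,\dots,\pm K\}$, $X_0=0$, $t_j=j/n$ and $\F_j=\sigma(V_i,\varepsilon_i:i\le j)$. The norm of $L^2(\P)$ is $\|\cdot\|_2$. Constants $C$ do not depend on $n$, $K$ or the running indices. By (A2), $\sup_{m\ne0}|\phi_m|<1$. By (A1) and the Cauchy-Schwarz inequality, $\sum|c_k|<\infty$ and $\sum_{k\in\K}|kc_k|=o(\sqrt K)$. Hence
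\begin{equation}\label{eq:G}
|\Gamma_{kl}|\le G_{l-k},\qquad\text{where}\quad G_r=\sigma^2\1_{r=0}+C\sum_p|c_pc_{p+r}|\quad\text{is summable.}
\end{equation}

The martingale decomposition below solves the Poisson equation of the folded renewal chain, as in \cite[Proposition 1]{LMR}. The treatment of quadratic forms as martingales is classical \cite{Ha}. The main additional ingredient is Lemma~\ref{lem:mom}, which gives orthogonality across a growing number of harmonics without regeneration or higher moments.

\subsection{Technical lemmas}

\begin{lemma}\label{lem:beta}
The sequence $\beta_k=\sum_l|\Gamma_{kl}|^2$ is bounded and even, and has a Ces\`aro limit $\beta^2\ge\sigma^4$. If $V_1$ has no atom, then $\beta^2=\int_0^1(\sigma^2+S^2)^2$.
\end{lemma}

\begin{proof}
Boundedness follows from \eqref{eq:G}, and $\Gamma_{-k,-l}=\bar\Gamma_{kl}$ gives evenness. Let $\mathcal A$ be the uniform closure of the set of sequences $(x_k)_{k\ge1}$ that agree for large $k$ with the Fourier coefficients of a finite complex measure on $\R/\Z$. It is an algebra, stable under conjugation, and all its elements have Ces\`aro limits.

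Since $w_m=1+2\Re\sum_{j\ge1}\phi_m^j$ uniformly in $m\ne0$, each sequence $k\mapsto w_{p-k}$ is in $\mathcal A$. So are
\[
\Gamma_{k,k+r}=\sigma^2\1_{r=0}+\sum_pc_p\bar c_{p+r}w_{p-k}
\]
and, by \eqref{eq:G}, $\beta_k$. The lower bound follows from $\Gamma_{kk}\ge\sigma^2$. In the atomless case, Wiener's theorem gives $K^{-1}\sum_{k\le K}|\phi_k|^2\to0$. As $|w_m-1|\le C|\phi_m|$, we may replace $w_{p-k}$ by $1$ in the limit, and Parseval's identity gives the formula.
\end{proof}

We shall use, for real $t$ and $\phi=\Phi(2\pi t)$, the identity
\begin{equation}\label{eq:id}
(1-\phi)\,e(tX_{j-1})=\{e(tX_j)-\phi\, e(tX_{j-1})\}+\{e(tX_{j-1})-e(tX_j)\}.
\end{equation}
The first bracket is a martingale difference and the second telescopes. Let $\varphi_n(t)=n^{-1}\sum_{j=1}^ne(tX_j)$.

\begin{lemma}\label{lem:ecf}
(a) Fix $\delta,A>0$. Uniformly over sets $T\subset\{|t|\ge\delta\}$ of diameter at most $An$,
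\[
\E\sup_{t\in T}|\varphi_n(t)|+\E\sup_{|t|\le An}\Big|\frac1n\sum_j\varepsilon_je(tX_j)\Big|=O\Big(\sqrt{\frac{\log n}n}\Big).
\]
(b) If $(\theta_n)$ is a bounded random sequence and $|\varphi_n(\theta_n)|\to1$ in probability, then $n\theta_n\to0$ in probability.
\end{lemma}

\begin{proof}
(a) Both functions have Lipschitz constants of expectation $O(n)$. We may thus restrict $t$ to an $n^{-2}$-net with $O(n^3)$ points. By \eqref{eq:id}, $n\varphi_n(t)$ is a martingale with increments bounded by $C$, up to a bounded term. Azuma's inequality and a union bound give the first estimate. For the second, condition on $(X_j)$, symmetrize the $\varepsilon_j$ by independent signs, and apply Hoeffding's inequality to the signs. The resulting bound is $Cn^{-1}\sqrt{\log n}\,\E(\sum\varepsilon_j^2)^{1/2}$.

(b) Fix $\epsilon\in(0,1)$. Call $j$ bad if $|X_{j+r}-X_j-r\mu|>r\mu/2$ for some $r\ge r_0$. By the strong law, we can choose $r_0$ so that each $j$ is bad with probability at most $\epsilon/4$. With probability at least $1-\epsilon$, at most $n/4$ indices $j\le n$ are then bad.

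On this event, let $\epsilon/n\le|t|\le1/(4\mu r_0)$ and $r=\lfloor\min(n/2,1/(4\mu|t|))\rfloor$, with $n\ge2r_0$. At least $n/4$ indices $j\le n-r$ satisfy $c\le|t|(X_{j+r}-X_j)\le3/8$, where $c=\min(\mu\epsilon/8,1/16)$. Hence
\[
\sin^2(\pi c)\le\frac1n\sum_{j\le n-r}|e(tX_{j+r})-e(tX_j)|^2\le\frac4n\sum_{j\le n}|e(tX_j)-\varphi_n(t)|^2=4(1-|\varphi_n(t)|^2).
\]
Part (a) covers bounded $t$ with $|t|\ge1/(4\mu r_0)$. Therefore $\limsup\P(n|\theta_n|\ge\epsilon)\le\epsilon$.
\end{proof}

For a sequence $W=(W_j)_{j\le n}$ put
\[
|W|_n=\max_j|W_j|+n^{-1/2}\sum_{j\ge2}|W_j-W_{j-1}| .
\]
Then $|WW'|_n\le|W|_n|W'|_n$. We call $W$ predictable if each $W_j$ is $\F_{j-1}$-measurable.

\begin{lemma}\label{lem:parts}
If $W$ is predictable and $m\in\Z\setminus\{0\}$, then $\E|\sum_jW_je(mX_{j-1})|\le C\sqrt n\,\E|W|_n$. The same bound holds for $\sum_jW_je(mX_j)$ if $W$ is adapted.
\end{lemma}

\begin{proof}
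Multiply \eqref{eq:id} by $W_j$ and sum. By Davis's inequality, the martingale has $L^1$ norm at most $C\sqrt n\,\E\max|W_j|$. By summation by parts, the other term is at most $2\max|W_j|+\sum|W_j-W_{j-1}|$. A shift of the index gives the adapted case.
\end{proof}

For $k\in\Z$ define
\[
d_{jk}=\varepsilon_je(-kX_j)+\sum_{m\ne0}\frac{c_{k+m}}{1-\phi_m}\,e(mX_{j-1})\{e(mV_j)-\phi_m\},\qquad
h_k(x)=\sum_{m\ne0}\frac{c_{k+m}\phi_m}{1-\phi_m}\,e(mx).
\]
The $d_{jk}$ are martingale differences in $j$. They satisfy $d_{j,-k}=\bar d_{jk}$ and $|d_{jk}|\le|\varepsilon_j|+C$, while $|h_k|\le C$. Direct computation gives
\begin{gather}
\eta_{jk}:=Y_je(-kX_j)-c_k=d_{jk}+h_k(X_{j-1})-h_k(X_j),\label{eq:mart}\\
\E[d_{jk}\bar d_{jl}\mid\F_{j-1}]=\Gamma_{kl}+\sum_{m\ne0}\Gamma_{kl}^{(m)}e(mX_{j-1}),\qquad\sum_{m\ne0}|\Gamma_{kl}^{(m)}|\le C,\label{eq:cov}
\end{gather}
with deterministic $\Gamma_{kl}^{(m)}$. Indeed, the noise contributes $\sigma^2\phi_{l-k}e((l-k)X_{j-1})$ to \eqref{eq:cov}, where $\phi_0=1$. Each pair $m,m'\neq0$ contributes
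\[
\frac{c_{k+m}\bar c_{l+m'}(\phi_{m-m'}-\phi_m\bar\phi_{m'})}{(1-\phi_m)(1-\bar\phi_{m'})}\,e((m-m')X_{j-1}).
\]

\begin{lemma}\label{lem:mom}
Let $K\le\sqrt n$. For $k\in\K$ let $B_k=(B_{jk})_j$ be predictable. Put $\Delta_j=\sum_kB_{jk}d_{jk}$ and $\mathcal B=\sum_k\E|B_k|_n^2$, and assume $\mathcal B<\infty$.
\begin{enumerate}[(a)]
\item $\E\big|\sum_j\E[|\Delta_j|^2\mid\F_{j-1}]-\sum_j\sum_{k,l}\Gamma_{kl}B_{jk}\bar B_{jl}\big|\le CK\sqrt n\,\mathcal B$.
\item $\|\sum_j\Delta_j\|_2^2\le Cn\mathcal B$.
\item If $U_k,U_k'$ are predictable with $|U_k|_n,|U'_k|_n\le1$, and $k\mapsto k'$ is any map from $\K$ to $\Z$, then
\[
\Big\|\sum_{k\in\K}\sum_{i<j}U_{jk}U'_{ik}\,d_{jk}d_{ik'}\Big\|_2\le Cn\sqrt K .
\]
\item Uniformly in $k,l$ and in deterministic $U$ with $|U|_n\le1$, we have $\E|\sum_iU_i(d_{ik}\bar d_{il}-\Gamma_{kl})|=o(n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Use \eqref{eq:cov} and apply Lemma~\ref{lem:parts} to each $B_k\bar B_l$. The error is at most $C\sqrt n\,(\sum_k\||B_k|_n\|_2)^2\le CK\sqrt n\,\mathcal B$.

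(b) By \eqref{eq:G}, $|\sum_{k,l}\Gamma_{kl}B_{jk}\bar B_{jl}|\le C\sum_k|B_{jk}|^2$. Take expectations and use (a).

(c) By the inequalities of Doob and Minkowski, the predictable sequence $W_j=\sum_{i<j}U'_{ik}d_{ik'}$ satisfies
\begin{equation}\label{eq:doob}
\E|W|_n^2\le Cn .
\end{equation}
Apply (b) with $B_k=U_kW$.

(d) By \eqref{eq:cov} and Lemma~\ref{lem:parts}, replacing $\Gamma_{kl}$ by $\E[d_{ik}\bar d_{il}\mid\F_{i-1}]$ costs $O(\sqrt n)$. Split $d_{ik}\bar d_{il}$ according to whether $|\varepsilon_i|\le M$, and center each part conditionally. The first martingale has $L^2$ norm at most $C_M\sqrt n$. The second has $L^1$ norm at most $Cn\,\E[(1+\varepsilon_1^2)\1_{|\varepsilon_1|>M}]$. Let $n\to\infty$ and then $M\to\infty$.
\end{proof}

\subsection{Intermediary results}

By the strong law, there is a deterministic sequence $\delta_n\to0$, $\delta_n\le1$, such that
\[
\Omega_n=\Big\{\max_{j\le n}|X_j/(n\mu)-t_j|\le\delta_n\Big\}
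\]
has probability tending to $1$. Let $\tau_j$ be the point of $[t_j-\delta_n,t_j+\delta_n]$ nearest to $X_j/(n\mu)$. This clipping replaces moment conditions on the gaps. The sequence $(\tau_j)$ is adapted, nondecreasing and contained in $[0,2]$. Hence, for $g\in C^1[0,2]$,
\begin{equation}\label{eq:weights}
|(g(\tau_{j-1}))_j|_n\le\|g\|_\infty+2n^{-1/2}\|g'\|_\infty .
\end{equation}
Put $\alpha_k=-2\pi\I k\bar c_k$, $b_n=n^{-1/2}+K^{3/2}/n$, and
\[
\xi_n=\frac1{\sqrt n}\sum_{k\in\K}\sum_j\alpha_k\Big(t_j-\frac12\Big)d_{jk},\qquad
Z_n(v)=\frac1{n\sqrt K}\sum_{k\in\K}\sum_{i<j}e\Big(-\frac{vk}K(\tau_{j-1}-\tau_{i-1})\Big)d_{jk}\bar d_{ik}.
\]
Both $\xi_n$ and $Z_n$ are real.

\begin{prop}\label{prop:exp}
Let $K\to\infty$ and $K\le\sqrt n$. On $\Omega_n$, for $|u|\le1$,
\begin{equation}\label{eq:exp}
F_n(u):=\Lambda_n\Big(1+\frac u{n\mu}\Big)-\Lambda_n(1)=-\Psi_n(u)+u\lambda_n+\frac{\sqrt K}n\{Z_n(Ku)-Z_n(0)\}+\mathcal E_n(u),
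\end{equation}
where the terms on the right have the following properties.
\begin{enumerate}[(a)]
\item If $\epsilon_n\to0$, then $\Psi_n(u)/u^2\to a/24$ uniformly over $0<|u|\le\epsilon_n$ and over all outcomes.
\item $\|\xi_n\|_2\le C$ and $\|\sqrt n\lambda_n-\xi_n\|_2\to0$.
\item $\|Z_n^{(q)}(v)\|_2\le C$ for $q=0,1,2$ and $|v|\le K$.
\item $\E\sup_{|u|\le r}|\mathcal E_n(u)|\le CKn^{-1/2}\,r(b_n+r)$ for $0<r\le1$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\psi(v)=n^{-1}\sum_je(-v\tau_j)$ and $M_k(v)=n^{-1}\sum_jd_{jk}e(-v\tau_{j-1})$. Define $R_k$ by
\begin{equation}\label{eq:ck}
\frac1n\sum_jY_je(-kX_j)e(-v\tau_j)=c_k\psi(v)+M_k(v)+R_k(v).
\end{equation}
On $\Omega_n$, the left side at $v=ku$ equals $\hat c_k(1+u/(n\mu))$. By \eqref{eq:mart}, for $g\in C^1[0,2]$,
\[
\sum_j\{\eta_{jk}g(\tau_j)-d_{jk}g(\tau_{j-1})\}=\sum_j\eta_{jk}\{g(\tau_j)-g(\tau_{j-1})\}+\sum_jg(\tau_{j-1})\{h_k(X_{j-1})-h_k(X_j)\}.
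\]
This is at most $C\Theta(\|g\|_\infty+\|g'\|_\infty)$ in modulus, where $\Theta=1+\sum_j|\varepsilon_j|(\tau_j-\tau_{j-1})$. Conditioning on $(X_j)$ shows that $\|\Theta\|_2\le1+2\sigma$. Thus
\begin{equation}\label{eq:MR}
|R_k(v)|+|R_k'(v)|\le C\Theta\,\frac{1+|v|}n,\qquad\|M_k(v)\|_2+\|M_k'(v)\|_2\le\frac C{\sqrt n}.
\end{equation}
Expanding the squares gives $\Lambda_n(1+u/(n\mu))=D(u)+L(u)+Q(u)+\mathcal R(u)$ on $\Omega_n$, with
\[
D(u)=\sum_{k=1}^K|c_k\psi(ku)|^2,\qquad
L(u)=\frac1{n^2}\sum_{k\in\K}\sum_{i,j}\bar c_kd_{jk}\,e(ku(\tau_i-\tau_{j-1})),\qquad
Q(u)=\sum_{k=1}^K|M_k(ku)|^2 .
\]
Here $\mathcal R$ collects the terms containing $R_k$. The diagonal part of $Q$ does not depend on $u$, and the rest is $\sqrt K Z_n(Ku)/n$. So \eqref{eq:exp} holds with
\[
\Psi_n=D(0)-D,\qquad\lambda_n=L'(0),\qquad\mathcal E_n(u)=L(u)-L(0)-uL'(0)+\mathcal R(u)-\mathcal R(0).
\]

(a) We have
\[
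\frac{\Psi_n(u)}{u^2}=\sum_{k=1}^K|c_k|^2\,\frac2{n^2}\sum_{i,j}\frac{\sin^2(\pi ku(\tau_i-\tau_j))}{u^2}.
\]
The $k$th term is at most $8\pi^2k^2|c_k|^2$ and tends uniformly to $\pi^2k^2|c_k|^2/3$. These limits sum to $a/24$.

(b) With $\bar\tau=n^{-1}\sum_i\tau_i$, we have $\lambda_n=n^{-1}\sum_{k,j}\alpha_k(\tau_{j-1}-\bar\tau)d_{jk}$. Write
\[
\tau_{j-1}-\bar\tau=(t_j-\tfrac12)+(\tau_{j-1}-t_j)+(\tfrac12-\bar\tau).
\]
The second sequence has $|\cdot|_n$-norm at most $\delta_n+Cn^{-1/2}$. The third term is a scalar bounded by $\delta_n+1/n$. Apply Lemma~\ref{lem:mom}(b) to each piece, using $\sum|\alpha_k|^2=a$.

(c) After differentiation, the kernel is a sum of at most three products of a function of $\tau_{j-1}$ and a function of $\tau_{i-1}$. By \eqref{eq:weights} and $|vk/K|\le\sqrt n$, each factor has $|\cdot|_n$-norm at most $C$. Apply Lemma~\ref{lem:mom}(c).

(d) Fix $|u|\le1$. By \eqref{eq:MR} and $(1+K|u|)/n\le2n^{-1/2}$,
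\[
\E|\mathcal R'(u)|\le C\,\frac{1+K|u|}n\sum_{k=1}^Kk\,(|c_k|+n^{-1/2})\le C\,\frac{1+K|u|}n\Big(\sqrt K+\frac{K^2}{\sqrt n}\Big)\le\frac{CK}{\sqrt n}(b_n+|u|).
\]
Next, $L'(u)-L'(0)=n^{-1}\sum_i\chi(\tau_i)$, where
\[
\chi(t)=-\frac1n\sum_{k,j}\alpha_kg_k(t-\tau_{j-1})d_{jk},\qquad g_k(y)=y\{e(kuy)-1\}.
\]
On $[-2,2]$ we have $|g_k|+|g_k'|\le C|ku|$ and $|g_k''|\le C|ku|\sqrt n$. For each fixed $t\in[0,2]$, \eqref{eq:weights} and Lemma~\ref{lem:mom}(b) therefore give
\[
\|\chi(t)\|_2+\|\chi'(t)\|_2\le\frac{C|u|}{\sqrt n}\Big(\sum_{k\in\K}k^4|c_k|^2\Big)^{1/2}\le\frac{CK|u|}{\sqrt n}.
\]
Since $\sup_{[0,2]}|\chi|\le|\chi(0)|+\int_0^2|\chi'|$, it follows that $\E|L'(u)-L'(0)|\le CKn^{-1/2}|u|$. Integrate the two derivative bounds over $[-r,r]$.
\end{proof}

\begin{prop}\label{prop:clt}
Let $K\to\infty$ and $K=o(\sqrt n)$. For every $T>0$, $(\xi_n,Z_n)\Rightarrow(\xi,\beta Z)$ in $\R\times C^1[-T,T]$, where $\xi\sim\N(0,(\sigma^2a+\gamma^2)/12)$ is independent of $Z$.
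\end{prop}

\begin{proof}
Tightness follows from Proposition~\ref{prop:exp}(b),(c) and the compact embedding of the Sobolev space $H^2[-T,T]$ in $C^1[-T,T]$. It remains to find the limit of $\theta\xi_n+\sum_p\theta_pZ_n(v_p)$ for finitely many real numbers $\theta,\theta_p,v_p$.

By Lemma~\ref{lem:mom}(c), replacing $\tau_{j-1},\tau_{i-1}$ by $t_j,t_i$ in $Z_n(v_p)$ costs $O(\delta_n+n^{-1/2})$ in $L^2$. With $H(y)=\sum_p\theta_pe(-v_py)$, we are left with the real martingale $\sum_j\Delta_j$, where $\Delta_j=\sum_kB_{jk}d_{jk}$ and
\[
B_{jk}=\frac{\theta(t_j-\frac12)\alpha_k}{\sqrt n}+\frac{A_{jk}}{n\sqrt K},\qquad
A_{jk}=\sum_{i<j}H\Big(\frac kK(t_j-t_i)\Big)\bar d_{ik}.
\]
By \eqref{eq:doob}, $\E|A_k|_n^2\le Cn$, so $\mathcal B\le C/n$. The martingale central limit theorem \cite[Corollary 3.1]{HH} gives a centered normal limit provided that the sum of conditional variances converges in probability to a constant, which is then the limiting variance, and the conditional Lindeberg condition holds.

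\emph{Conditional variances.} By Lemma~\ref{lem:mom}(a), their sum is
\[
\sum_j\sum_{k,l\in\K}\Gamma_{kl}B_{jk}\bar B_{jl}+O_p(K/\sqrt n).
\]
For the terms involving only $\alpha$, note that
\[
\sum_{k,l\in\K}\Gamma_{kl}\alpha_k\bar\alpha_l=\sigma^2\int_0^1\dot S_K^2+\sum_mw_m|c_m(S\dot S_K)|^2\longrightarrow\sigma^2a+\gamma^2,
\]
because $S$ and $(w_m)$ are bounded. These terms contribute $\theta^2(\sigma^2a+\gamma^2)/12$ in the limit. By \eqref{eq:G}, the mixed terms have $L^1$ norm at most $CK^{-1/2}\sum_{k\in\K}|\alpha_k|\to0$. The remaining terms are
\[
\frac1{n^2K}\sum_j\sum_{k,l\in\K}\Gamma_{kl}\sum_{i,i'<j}H\Big(\frac kK(t_j-t_i)\Big)\bar H\Big(\frac lK(t_j-t_{i'})\Big)\bar d_{ik}d_{i'l}.
\]
For fixed $j$ and fixed $r=l-k$, Lemma~\ref{lem:mom}(c) bounds the sum over $k$ and $i\ne i'$ by $CG_rn\sqrt K$ in $L^2$. The total contribution of $i\ne i'$ is thus $O_p(K^{-1/2})$.

When $i=i'$, Lemma~\ref{lem:mom}(d) and \eqref{eq:G} allow us to replace $\bar d_{ik}d_{il}$ by $\bar\Gamma_{kl}$ at cost $o_p(1)$. Since $H$ is bounded and Lipschitz and $G$ is summable, we may then replace $l$ by $k$ inside $\bar H$, and let $l$ range over $\Z$, at cost $o(1)$. By Lemma~\ref{lem:beta} and $|H(-y)|=|H(y)|$, what is left satisfies
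\begin{align*}
\frac1{n^2}\sum_{i<j}\frac1K\sum_{k\in\K}\beta_k\Big|H\Big(\frac kK(t_j-t_i)\Big)\Big|^2
&\longrightarrow\beta^2\int_{[0,1]^3}|H(x(t-t'))|^2\,dx\,dt\,dt'\\
&=\beta^2\sum_{p,p'}\theta_p\theta_{p'}\rho(v_p-v_{p'}).
\end{align*}
The total is the variance of $\theta\xi+\beta\sum_p\theta_pZ(v_p)$.

\emph{Lindeberg condition.} Write $\Delta_j=\varepsilon_jy_j+z_j$, where $y_j,z_j$ are real and measurable with respect to $\F_{j-1}$ and $V_j$. Then $|y_j|+|z_j|\le Cm_j$, where $m_j=\sum_k|B_{jk}|$, and
\[
\E\max_jm_j^2\le2K\mathcal B\to0 .
\]
Let $\omega(x)=\E[(1+\varepsilon_1^2)\1_{1+|\varepsilon_1|>x}]$, which decreases to $0$. We have $\Delta_j^2\le(1+\varepsilon_j^2)(y_j^2+z_j^2)$ and $\E[\Delta_j^2\mid\F_{j-1}]=\E[\sigma^2y_j^2+z_j^2\mid\F_{j-1}]$. Consequently, for $\epsilon>0$,
\[
\sum_j\E[\Delta_j^2\1_{|\Delta_j|>\epsilon}\mid\F_{j-1}]\le C\,\omega\Big(\frac\epsilon{C\max_jm_j}\Big)\sum_j\E[\Delta_j^2\mid\F_{j-1}]=o_p(1).\qedhere
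\]
\end{proof}

\subsection{Proof of Theorem~\ref{th:cons}}\label{sec:cons}

Let $\delta=\min(\fmin,1)/2$. In
\[
\hat c_k(f)=\frac1n\sum_j\varepsilon_je(-kfX_j)+\sum_pc_p\varphi_n(p-kf),
\]
discard the noise and all terms with $|p-kf|\ge\delta$. By Lemma~\ref{lem:ecf}(a), applied for each $p$, and $\sum|c_p|<\infty$, the discarded part is $O_p(\sqrt{\log n/n})$ uniformly in $k\le K$ and $f$. Its Euclidean norm over $k\le K$ is therefore $o_p(1)$.

The relation $|p-kf|<\delta$ matches each $k\ge1$ with at most one $p$, and each $p$ with at most one $k$. It also forces $p\ge1$. Hence, uniformly in $f$,
\[
\Lambda_n(f)=\sum_{p\ge1}|c_p|^2\pi_p(f)+o_p(1),
\]
where $\pi_p(f)=|\varphi_n(p-kf)|^2$ if $p$ is matched with some $k\le K$, and $\pi_p(f)=0$ otherwise. Now $\pi_p\le1$, $\pi_p(1)=\1_{p\le K}$ and $\Lambda_n(\hat f_n)\ge\Lambda_n(1)$. So $\pi_p(\hat f_n)\to1$ in probability whenever $c_p\ne0$. By Lemma~\ref{lem:ecf}(b), for each such $p$ there are random integers $1\le k_p\le(p+1)/\fmin$ with
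\[
\hat f_n=p/k_p+o_p(1/n).
\]
Choose a finite set of such $p$ whose greatest common divisor is $\gcd\{p:c_p\ne0\}=\ell$. The corresponding ratios $p/k_p$ range over a fixed finite set. With probability tending to $1$, they therefore share a value $f'$, which lies in $[\fmin,\fmax]$. By B\'ezout's identity, $f_\star=\ell$ is an integer multiple of $f'$. Then (A4) gives $f'=1$.\qed

\subsection{Proof of Theorem~\ref{th:main}}\label{sec:pfmain}

Put $\hat u=n\mu(\hat f_n-1)$. By Theorem~\ref{th:cons}, $\P(|\hat u|\le\epsilon_n)\to1$ for some $\epsilon_n\to0$. For large $n$, the search interval contains the points corresponding to all $|u|\le1$. We work on $\Omega_n$.

\emph{Rate when $K=O(n^{2/5})$.} We use the usual dyadic decomposition \cite[Section 3.2]{VW}. Let $W_n$ be the sum of the last three terms in \eqref{eq:exp}. By Proposition~\ref{prop:exp},
\[
\E\sup_{|u|\le r}|W_n(u)|\le Crb_n+CKn^{-1/2}r^2,\qquad 0<r\le1 .
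\]
If $r/2<|\hat u|\le\min(r,\epsilon_n)$, then $F_n(\hat u)\ge0$ forces $\sup_{|u|\le r}|W_n(u)|\ge ar^2/200$ for large $n$. Apply Markov's inequality for $r=2^iMb_n\le1$, $i\ge1$, and sum. For $M\ge1$ this gives
\[
\P(\Omega_n,\ Mb_n<|\hat u|\le\epsilon_n)\le C/M+CKn^{-1/2}\log n .
\]
Thus $\hat u=O_p(b_n)$.

\emph{Part (i).} Let $\zeta_n=\lambda_n+K^{3/2}Z_n'(0)/n$, which is $O_p(b_n)$. By Proposition~\ref{prop:exp}(c), the second derivative of $u\mapsto\sqrt KZ_n(Ku)/n$ has $L^2$ norm at most $CK^{5/2}/n\to0$. So, uniformly for $x$ in compact sets,
\[
b_n^{-2}F_n(b_nx)=-ax^2/24+x\,\zeta_n/b_n+o_p(1).
\]
Both $\hat u/b_n$ and $\zeta_n/b_n$ are tight. Comparing the values at $\hat u/b_n$ and at the vertex of the parabola gives $\hat u=12\zeta_n/a+o_p(b_n)$. That is,
\[
n^{3/2}(\hat f_n-1)=\frac{12}{\mu a}\Big\{\xi_n+\sqrt{K^3/n}\;Z_n'(0)\Big\}+o_p\Big(1+\sqrt{K^3/n}\Big).
\]
Since $\operatorname{Var}Z'(0)=-\rho''(0)=2\pi^2/9$, Proposition~\ref{prop:clt} yields the normal limit along every subsequence on which $K^3/n$ converges in $[0,\infty]$. Hence the limit holds along the whole sequence.

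For \eqref{eq:lin}, observe that $\sum_{k\in\K}\alpha_k\eta_{jk}=Y_j\dot S_K(X_j)$, since $\sum_{k\in\K}k|c_k|^2=0$. By \eqref{eq:mart} and summation by parts, $|\sum_j(t_j-\frac12)(\eta_{jk}-d_{jk})|\le C$. Therefore
\[
\xi_n=n^{-1/2}\sum_j(t_j-\tfrac12)Y_j\dot S_K(X_j)+O(\sqrt{K/n}),
\]
which proves \eqref{eq:lin}. The same bound shows that $\|n^{-1/2}\sum_j(t_j-\frac12)\eta_{jk}\|_2\le C$ for all $k$. Multiplying by $|\alpha_k|$ and summing over $|k|>K$ proves Remark~\ref{rem:lin}.

\emph{Parts (ii) and (iii).} Let $K^{5/2}/n\to\kappa\in(0,\infty]$. In \eqref{eq:exp} put $u=v/K$ with $|v|\le T$, and multiply by $n/\sqrt K$. The linear term becomes $O_p(\sqrt{n/K^3})=o_p(1)$. The remainder becomes $O_p(Kn^{-1/2}(1+n/K^{5/2}))=o_p(1)$. Consequently, uniformly on compact sets,
\begin{equation}\label{eq:proc}
\frac n{\sqrt K}F_n(v/K)\Rightarrow\beta\{Z(v)-Z(0)\}-\frac{av^2}{24\kappa}.
\end{equation}

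Suppose that $\kappa<\infty$. The variable $\sup_{[0,1]}|Z|$ has a Gaussian tail bound. By stationarity, the limit in \eqref{eq:proc} tends to $-\infty$ as $|v|\to\infty$. A continuous Gaussian process on $\R$ with non-degenerate increments almost surely has at most one maximizer \cite[Lemma 2.6]{KP}. Since $\rho(v)<1$ for $v\ne0$, there is a unique maximizer $v^*$. Also $K\hat u=O_p(Kb_n)=O_p(1)$. Tightness, \eqref{eq:proc} and uniqueness give $K\hat u\Rightarrow v^*$ by the argmax theorem \cite[Theorem 3.2.2]{VW}.

The law of $v^*$ is symmetric, and $v^*\ne0$ almost surely because $Z'(0)\ne0$. Furthermore $Z(v^*)-Z(0)\ge c\,v^{*2}$ for a constant $c>0$. A union bound over unit intervals gives $\P(|v^*|>x)\le C\exp(-c'x^4)$ with $c'>0$. So $v^*$ is neither constant nor Gaussian.

Suppose that $\kappa=\infty$. For $T'>T$, \eqref{eq:proc} and the portmanteau theorem give
\[
\limsup_n\P(K|\hat u|\le T)\le\P\Big(\max_{[-T,T]}Z=\max_{[-T',T']}Z\Big).
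\]
Since $\rho$ vanishes at infinity, $Z$ is ergodic and thus almost surely unbounded above. The right side tends to $0$ as $T'\to\infty$.\qed

\subsection{Proof of Theorem~\ref{th:eff}}\label{sec:pfeff}

Cut the search interval into finitely many closed intervals that each satisfy (A4). The estimator $\hat f_n$ maximizes $\Lambda_n$ on one of them, and the right side of \eqref{eq:eff} does not depend on which one. So we may assume (A4), and again take $f_0=1$. Write $J=J_n$. By Theorem~\ref{th:main}, $\hat u=O_p(n^{-1/2})$.

By \eqref{eq:ck}, \eqref{eq:MR} and the boundedness of $|kc_k|$, for every $M$ and $|k|\le J$,
\[
\E\Big[\1_{\Omega_n}\sup_{|u|\le M/\sqrt n}|\hat c_k(1+u/(n\mu))-c_k|\Big]\le C_Mn^{-1/2}.
\]
Here we used $\sup_{|v|\le1}|M_k(v)|\le|M_k(0)|+\int_{-1}^1|M_k'|$. Hence
\[
\sum_{|k|\le J}|\hat c_k(\hat f_n)-c_k|=O_p(J/\sqrt n)=o_p(n^{-1/3}).
\]
It follows that $\hat a\to a$ in probability. With probability tending to $1$, the set defining $\hat\ell$ contains no $k$ with $c_k=0$, and contains any given finite set of $k\geq1$ with $c_k\ne0$. So $\P(\hat\ell=\ell)\to1$.

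Let $\hat q_m$ and $q_m$ be the Fourier coefficients of $\hat S\hat S'$ and $S_J\dot S_J$. They vanish unless $0<|m|\le2J$, and
\[
\sum_m|q_m|\le CJ,\qquad\sum_m|\hat q_m-q_m|=O_p(J^2/\sqrt n).
\]
For these $m$, put $T_m(u)=n^{-1/2}\sum_j(t_j-\frac12)e(mu\tau_j)e(mX_j)$. Lemma~\ref{lem:parts} gives $\E|T_m(0)|\le C$, and $\E|T_m'(u)|\le CJ$ for $|u|\le1$. Thus $\sum_m|T_m(0)|=O_p(J)$ and $\sum_m|T_m(\hat u)-T_m(0)|=O_p(J^2/\sqrt n)$. On $\Omega_n$ we obtain
\begin{equation}\label{eq:corr}
\frac1{\sqrt n}\sum_j(t_j-\tfrac12)(\hat S\hat S')(\hat f_nX_j)=\sum_m\hat q_mT_m(\hat u)=\frac1{\sqrt n}\sum_j(t_j-\tfrac12)(S_J\dot S_J)(X_j)+O_p\Big(\frac{J^3}{\sqrt n}\Big).
\end{equation}

Let $g$ be real, continuous and $1$-periodic, with $\|g\|_A=\sum|c_m(g)|<\infty$. Since $\E e(mX_j)=\phi_m^j$,
\begin{equation}\label{eq:g2}
\frac1n\sum_j\E g(X_j)^2\le\int_0^1g^2+\frac Cn\|g\|_A^2 .
\end{equation}
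If $c_0(g)=0$, put $\tilde g=\sum_{m\ne0}c_m(g)(1-\phi_m)^{-1}e(m\,\cdot)$. As in \eqref{eq:mart}, $g(X_j)$ is the martingale difference $\tilde g(X_j)-\E[\tilde g(X_j)\mid\F_{j-1}]$ plus the increment of a sequence bounded by $C\|g\|_A$. Applying \eqref{eq:g2} to $\tilde g$ and summing by parts, we get
\begin{equation}\label{eq:g1}
\Big\|\frac1{\sqrt n}\sum_j(t_j-\tfrac12)g(X_j)\Big\|_2^2\le C\int_0^1g^2+\frac Cn\|g\|_A^2 .
\end{equation}
The functions $S_J\dot S_J$ and $S\dot S_K$ have mean zero, converge to $S\dot S$ in $L^2[0,1]$, and have $\|\cdot\|_A$-norms $o(\sqrt n)$. By \eqref{eq:g1}, the expression \eqref{eq:corr} is $O_p(1)$ and equals
\[
n^{-1/2}\sum_j(t_j-\tfrac12)(S\dot S_K)(X_j)+o_p(1).
\]
Multiply by $12n/(\hat aX_n)=12/(\mu a)+o_p(1)$ and subtract from \eqref{eq:lin}. This yields
\[
n^{3/2}(\tilde f_n-f_\star)=\frac{12\ell}{\mu a\sqrt n}\sum_j(t_j-\tfrac12)\dot S_K(X_j)\,\varepsilon_j+o_p(1).
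\]
By \eqref{eq:g2} and the independence of the noise, $\dot S_K$ may be replaced by $\dot S_{\ell K}=\dot s_{\star,K}$. Since $12\ell/(\mu a)=\mu/(\sigma^2f_\star I_\star)$, this is the expansion in \eqref{eq:eff}.

Finally, the weights $n^{-1/2}(t_j-\frac12)\dot S_K(X_j)$ are uniformly $O(\sqrt{K/n})$. Lemma~\ref{lem:parts}, applied to the Fourier expansion of $\dot S_K^2$, shows that the sum of their squares is $a/12+o(1)+O_p(K/\sqrt n)$. Lindeberg's theorem, conditionally on $(X_j)$, gives a normal limit with variance $12\ell^2\sigma^2/(\mu^2a)=I_\star^{-1}$.\qed

\subsection{Proof of Proposition~\ref{prop:ex}}

Fix $n$ and the data, and let $K\to\infty$. Maximizing $\Lambda_n$ is the same as maximizing
\[
P_K(f)=\sum_{i<j}Y_iY_jD_K(f(X_j-X_i)),\qquad D_K(x)=\frac1K\sum_{k=1}^K\cos2\pi kx .
\]
Here $|D_K|\le1$, $D_K=1$ on $\Z$, and $D_K\to0$ locally uniformly off $\Z$. Call $i<j$ linked if $V_{i+1}=\dots=V_j=1$. Let $A_r$ be the sum of $Y_iY_{i+r}$ over linked pairs with lag $r$, and let $N$ be the largest number of mutually linked indices.

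Almost surely, $1$ and the uniform gaps are linearly independent over $\mathbb Q$. So $P_K(1)\to\sum_rA_r$. Moreover, for any $f>0$, all unlinked pairs with $f(X_j-X_i)\in\Z$ span the same set of uniform gaps, so there are at most $N^2$ of them. If the maximizers of $P_K$ have a limit point $f\ne1$, then $f\notin\Z$ and the linked pairs of lag $1$ drop out. In that case
\begin{equation}\label{eq:ex}
\sum_{r\ge1}A_r\le\sum_{r\ge2}|A_r|+N^2\max_jY_j^2 .
\end{equation}

Now let $n$ vary. Since $s_\star$ takes equal values at linked times, $A_r$ is the sum of $s_\star(X_i)^2\ge0$ over the linked pairs, plus a term of $L^2$ norm at most $C\sqrt{n2^{-r}}$. Hence $\sum_{r\ge2}(|A_r|-A_r)=O_p(\sqrt n)$, whereas $A_1=n/4+o_p(n)$. Also $N$ and $\max_jY_j^2$ are $O_p(\log n)$. Thus \eqref{eq:ex} fails with probability tending to $1$, and on that event all maximizers tend to $1$ as $K\to\infty$. Choosing each $K_n\ge n$ large enough gives $\P(|\hat f_n-1|>n^{-2})\to0$.\qed

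\end{document}
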